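\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Oh}{\mathcal O}
\newcommand{\En}{\mathcal E}
\newcommand{\Ker}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{On the Exact Order of Convergence of\\ Discrete Lotka-Volterra Population Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Lotka-Volterra-type population protocol, an agent of type $i$ which initiates an interaction with an agent of type $j$ converts it with probability $P_{ij}$. Czyzowicz et al.\ proved that, under uniformly random interactions among $n$ agents, every such protocol is absorbed within $\Oh(n^c)$ steps, where $c$ depends on $P$. We find the optimal exponent for every $P$. The worst-case expected number of steps is always $\Theta(n\log n)$, $\Theta(n^{4/3})$ or $\Theta(n^2)$, and an explicit criterion on $P$ tells which case occurs.

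We also give bounds with absolute constants, in which the matrix and the number $k$ of types may depend on $n$. If the non-zero entries of $P$ are at least $p$, then the expected number of steps is at most $128\,(n^2/p)\min\{k-1,\ \log_2k\cdot\ln 4n\}$. For any number of types, $\Oh(n^2\log^2n/p)$ steps suffice with probability $1-e^{-\Omega(\log^2n)}$, and this is optimal at that level of confidence.
\end{abstract}

\section{Introduction}

A population protocol~\cite{AADFP} describes a crowd of anonymous finite-state agents which update their states in random pairwise meetings. One of the simplest update rules is imitation: the initiator of a meeting passes its own type to the other agent, with a probability depending on the two types. Czyzowicz, Gasieniec, Kosowski, Kranakis, Spirakis and Uzna\'nski~\cite{CGK} call such protocols \emph{Lotka-Volterra-type} (LV-type), after the differential equations obtained in the limit of a large population. The class contains the voter model, the one-way epidemic and Rock-Paper-Scissors (RPS).

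Solutions of the limiting equations may oscillate forever. A finite population keeps losing types until no two of the remaining ones interact, and the basic question is how long this takes. The general convergence theorem of~\cite[Theorem~2.1]{CGK} states that for every probability matrix $P$ there is a constant $c$ such that $\Oh(n^c)$ steps suffice with very high probability, when all pairs of agents can meet. The exponent supplied by the proof depends on the numerical entries of $P$. For RPS, the same paper notes a bound of $n^2$ up to logarithmic factors. In this work we determine the order of the convergence time for every $P$.

\subsection{Our Results}

In Section~\ref{sec:uniform} we prove bounds which depend on $P$ only through the number $k$ of types and the strength $p$ of the weakest interaction (Theorem~\ref{thm:uniform}). Every protocol is absorbed in $\Oh(kn^2/p)$ expected steps. Even if each agent starts with a type of its own, $\Oh(n^2\log^2n/p)$ steps suffice with very high probability. The latter bound is already attained by RPS.

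In Section~\ref{sec:tri} we fix $P$ and prove a trichotomy (Theorem~\ref{thm:tri}). The worst-case expected number of steps is $\Theta(n^2)$ if the limiting equations have a rest point at which two interacting types coexist, or if some type interacts with neither member of an interacting pair. Otherwise it is $\Theta(n^{4/3})$ if there is a food chain of three types whose ends do not interact, and $\Theta(n\log n)$ if there is none. Thus the infimum of the admissible exponents $c$ in the theorem of~\cite{CGK} is $2$, $4/3$ or $1$, respectively.

We do not determine the optimal dependence on $k$ of the \emph{expected} time. In units of $n^2/p$, its worst case has order at least $\log k$ and at most $\min\{k,\log k\log n\}$, for $k\le n$.

\subsection{Related Work}

\paragraph{Lotka-Volterra dynamics and cyclic games.}
Logarithmic potentials are a classical tool for zero-sum replicator equations~\cite{AL}. The proof in~\cite{CGK} applies them to the finite population, choosing the coefficients by a theorem of the alternative, and we reuse this idea in Section~\ref{sec:tri}. The time scale of $n^2$ steps for cyclic games was derived by diffusion approximations in~\cite{RMF,DF}. A rigorous averaging theorem for three cyclic types is proved in~\cite{BFP}. Knebel et al.~\cite{KKWF} relate coexistence in general networks to positive kernel vectors of the interaction matrix. Their simulations and scaling arguments give extinction times corresponding to $n^2$ and $n\log n$ steps.

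\paragraph{Voting and epidemics.}
Berenbrink et al.~\cite{BGHK} study the stabilization time of a voter model constrained by an undirected graph on the opinions. Our subject is the general, asymmetric matrix, and we claim no improvement in their setting. Our intermediate scale is that of a critical epidemic, which involves about $n^{2/3}$ individuals over $n^{1/3}$ generations~\cite{ML,BK}. The lower bound of order $n^{4/3}$ is an instance of this known effect.

\paragraph{Inclusion processes and incompressible flows.}
An LV-type protocol is an inclusion process with its diffusive part removed. For non-reversible inclusion processes, Kim and Seo~\cite{KS} bound the time until some site is nearly emptied. The weight $\mu$ of Section~\ref{sec:uniform} is a limit of the product measures which are known to be invariant for such processes when the rates are doubly stochastic~\cite{GRV}. We use the fact that $\mu$ is sub-invariant for \emph{every} $P$ until a type is lost. The asymmetric part of $P$ then acts like an incompressible drift, which is invisible to energy estimates in the style of Nash~\cite{Nash}. For diffusions, exit time bounds which are uniform over such drifts can be found in~\cite{INRZ}.

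\subsection{Model and Preliminaries}

There are $n\ge2$ agents and $k\ge 2$ types. A protocol is a non-zero matrix $P\in[0,1]^{k\times k}$ with zero diagonal. In each step an ordered pair of distinct agents is drawn uniformly. If their types are $(i,j)$, the second agent adopts type $i$ with probability $P_{ij}$. A step which changes a type is a \emph{jump}. The state is the vector $z$ of the numbers of agents of each type, and $x=z/n$. Put
\[
A=P-P^T,\qquad S=P+P^T,\qquad p=\min\{S_{ij}:S_{ij}>0\}.
\]
Types $i,j$ \emph{interact} if $S_{ij}>0$. We then call $e=\{i,j\}$ an \emph{edge} and write $S_e=S_{ij}$. A state is absorbing exactly when its support contains no edge. Let $T$ be the number of steps until absorption. As in~\cite{CGK}, ``with very high probability'' (w.v.h.p.) means with probability $1-e^{-\Omega(\log^2n)}$.

In the proofs, steps are performed at the points of an independent Poisson process of rate $n-1$, and \emph{time} refers to this clock. The resulting chain has generator
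\begin{equation}\label{eq:gen}
L\phi(z)=\frac1n\sum_{i,j}P_{ij}z_iz_j\bigl(\phi(z+e_i-e_j)-\phi(z)\bigr),
\end{equation}
where $e_i$ is the $i$-th unit vector. In particular, $Lx_i=x_i(Ax)_i$. Given the sequence of steps, the absorption time $T^*$ has mean $T/(n-1)$. Hence, by Jensen's inequality,
\begin{equation}\label{eq:clock}
\E T=(n-1)\E T^*,\qquad \E e^{\alpha T/n}\le\E e^{\alpha T^*}\quad(\alpha\ge0).
\end{equation}
The chain is finite and can be absorbed from every state, so $\E T^*<\infty$. Dynkin's formula $\E\phi(z(\zeta))-\phi(z(0))=\E\int_0^\zeta L\phi\,dt$ therefore applies to all stopping times $\zeta\le T^*$.

We use three classical results. Vector inequalities are coordinatewise.
\begin{itemize}
\item \emph{Hardy's inequality}~\cite{HLP}. If $h(0)=0$, then $\sum_{a=1}^mh(a)^2/a^2\le4\sum_{a=1}^m(h(a)-h(a-1))^2$.
\item \emph{Gordan's theorem} (see~\cite{Tucker}). If a real matrix $M$ has no non-zero kernel vector $w\ge0$, then $v^TM>0$ for some $v$.
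\item \emph{Tucker's theorem}~\cite{Tucker}. If $A$ is real and skew-symmetric, then there is $b\ge0$ with $b^TA\ge0$ and $b^T+b^TA>0$.
\end{itemize}

\section{Uniform Convergence of LV-type Protocols}\label{sec:uniform}

\begin{theorem}[uniform convergence bounds]\label{thm:uniform}
For all $n$, $k$, $P$ and every initial state,
\[
\E T\le\frac{128\,n^2}{p}\min\{k-1,\ \log_2k\cdot\ln4n\},
\]
and for every $s\ge0$,
\[
\Pr\Bigl[T\ge\frac{128\,n^2}{p}(\log_2k\cdot\ln4n+s)\Bigr]\le e^{-2s}.
\]
In particular, $T=\Oh(n^2\log^2n/p)$ w.v.h.p., with absolute constants.
\end{theorem}

The proof follows the density of the process with respect to a fixed weight. We show that norms of this density decay at a rate governed by $S$ alone. From this we deduce a bound on the time to the next extinction (Lemma~\ref{lem:first}) and a bound covering all extinctions together (Lemma~\ref{lem:budget}).

\subsection{Technical lemmas}

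We will apply the lemmas to subpopulations. In this subsection we therefore consider the chain~\eqref{eq:gen} with any total number $N\le n$ of agents. For a set $F$ of types, let $\Omega_F$ be the set of states with support exactly $F$. Functions on $\Omega_F$ are extended by zero. For $z\in\Omega_F$ and an edge $e=\{i,j\}\subseteq F$, define
\[
\mu(z)=\prod_{l\in F}\frac1{z_l},\qquad m_e=z_i+z_j,\qquad R_e(z)=\frac{m_e^2}{z_iz_j}\ge4 .
\]
The quantity $w=\mu(z)z_iz_j$ does not depend on $z_i$ or $z_j$. Consequently, if $f\mu$ is the law at time $t$ of the chain killed on leaving $\Omega_F$, the forward equation reads $\partial_tf=L^*f$, where
\[
L^*f(z)=\frac1n\sum_{i,j\in F}P_{ij}z_iz_j\bigl(f(z-e_i+e_j)-f(z)\bigr).
\]

An \emph{$e$-line} is a maximal subset of $\Omega_F$ on which all coordinates outside $e$ are fixed. Both $w$ and $m=m_e$ are constant on a line. We index its points by $a=z_i\in\{1,\dots,m-1\}$, so that $\mu=w/(a(m-a))$. For a function $h$ on $\Omega_F$, put
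\[
\En_e(h)=\sum_{e\text{-lines}}w\sum_{a=1}^{m}\bigl(h(a)-h(a-1)\bigr)^2,\qquad\text{where } h(0)=h(m)=0 .
\]

\begin{lemma}[energy estimates]
For $1<q\le2$ and functions $f\ge0$ and $h$ on $\Omega_F$,
\begin{align}
q\sum_{\Omega_F}\mu f^{q-1}L^*f&\le-\frac{q-1}n\sum_{e\subseteq F}S_e\,\En_e(f^{q/2}),\label{eq:diss}\\
\sum_{\Omega_F}\mu R_eh^2&\le16\,\En_e(h).\label{eq:hardy}
\end{align}
\end{lemma}

\begin{proof}
For $u,v\ge0$ we have
\[
qu^{q-1}(v-u)\le v^q-u^q-(q-1)(v^{q/2}-u^{q/2})^2 .
\]
Indeed, this rearranges to $qu^{q-1}v\le(2-q)v^q+2(q-1)(uv)^{q/2}$, which is a weighted AM--GM inequality. On an $\{i,j\}$-line, take $u=f(a)$ and $v=f(a-1)$, and sum over $1\le a\le m$. The terms $v^q-u^q$ telescope to zero. Multiplying by $wP_{ij}/n$ bounds the contribution of this line and the ordered pair $(i,j)$ to the left side of~\eqref{eq:diss}. Summing over lines and ordered pairs gives~\eqref{eq:diss}.

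On a line we have $\mu R_e=w\bigl(\frac1a+\frac1{m-a}\bigr)^2\le2w\bigl(\frac1{a^2}+\frac1{(m-a)^2}\bigr)$. Hardy's inequality, applied from each end, gives~\eqref{eq:hardy}.
\end{proof}

\begin{lemma}[first extinction]\label{lem:first}
Suppose that $|F|\ge2$ and that the edges inside $F$ connect $F$. From any state of $\Omega_F$, the exit time $\tau$ from $\Omega_F$ satisfies $\E\tau\le128\,n/p$.
\end{lemma}

\begin{proof}
Let $d=|F|-1$ and $q=1+1/d$. Fix a spanning tree of $F$. Below, $e$ ranges over its $d$ edges. Write the law of the killed chain at time $t$ as $N\mu f$, and put
\[
s(t)=\Pr[\tau>t]=\sum N\mu f,\qquad Z=\sum N\mu f^q,\qquad Q_e=\frac{N\En_e(f^{q/2})}{Z},\qquad Q=\frac1d\sum_eQ_e .
\]
By~\eqref{eq:diss},
\begin{equation}\label{eq:Z}
Z'\le-\frac pn\,ZQ .
\end{equation}
We bound $Q$ from below in two ways.

\smallskip
\emph{Claim 1. $Z\le Q$.}

\emph{Proof (of claim).} Draw $z$ from the probability distribution $\nu=N\mu f^q/Z$, and let $H$ denote Shannon entropy. For an $e$-line $\ell$, let $Q_\ell$ be its contribution to $Q_e$. Cauchy--Schwarz on each side of a point $a$ shows that the sum of the squared increments of a function $h$ along $\ell$ is at least
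\[
h(a)^2\Bigl(\frac1a+\frac1{m-a}\Bigr)=\frac{m\,h(a)^2}{a(m-a)} .
\]
With $h=f^{q/2}$, this says that $m_e\nu(z)\le Q_\ell$ for $z\in\ell$. Let $\ell_e$ be the $e$-line through the random point $z$. By Jensen's inequality,
\[
H(z\mid\ell_e)=\E_\nu\ln\frac{\nu(\ell_e)}{\nu(z)}\ge\E_\nu\ln m_e-\E_\nu\ln\frac{Q_{\ell_e}}{\nu(\ell_e)}\ge\E_\nu\ln m_e-\ln Q_e .
\]
Root the tree, and let $\xi_e$ be the number of agents whose types lie below $e$. The variables $\xi_e$ determine $z$, and fixing all of them except $\xi_e$ amounts to fixing $\ell_e$. Since conditioning reduces entropy, the chain rule gives $H(z)\ge\sum_eH(z\mid\ell_e)$. Matching each non-root type with the edge to its parent gives $\prod_{i\in F}z_i\le N\prod_em_e$. Therefore
\[
\E_\nu\ln\frac{f^q}Z=-H(z)+\E_\nu\ln\frac{\prod_{i\in F}z_i}N\le\sum_e\ln Q_e\le d\ln Q .
\]
On the other hand, $\E_\nu f^{-1/d}=s/Z\le1/Z$, so Jensen's inequality gives $\E_\nu\ln f\ge d\ln Z$. The left side of the last display is thus at least $(qd-1)\ln Z=d\ln Z$. This proves the claim.

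\smallskip
\emph{Claim 2. $s^2\le256\,ZQ$.}

\emph{Proof (of claim).} We first show that
\begin{equation}\label{eq:vol}
\sum_{\Omega_F}N\mu\prod_eR_e^{-1}\le16^d .
\end{equation}
Group the states by the index $r$ of a largest coordinate, and by the number $M=2^lN/(d+1)$, $l\in\{0,\dots,d\}$, for which $M\le z_r<2M$. There are at most $(d+1)^2$ groups. Within a group, root the tree at $r$ and let $\pi(i)$ be the parent of $i$. The summand equals
\[
\frac N{z_r}\prod_{i\ne r}\frac{z_{\pi(i)}}{(z_{\pi(i)}+z_i)^2}.
\]
Bound $N/z_r$ by $d+1$, and the factor of each child $i$ of $r$ by $2M/(M+z_i)^2$. The coordinates other than $z_r$ determine the state. Sum over them freely, starting from the leaves and using $\sum_{a\ge1}u/(u+a)^2\le1$ for $u>0$. The total over all groups is at most $(d+1)^32^d\le16^d$, which is~\eqref{eq:vol}.

Now let $W=\frac1d\sum_eR_e$, so that $W^d\ge\prod_eR_e$. H\"older's inequality with exponents $q$ and $d+1$, followed by~\eqref{eq:hardy} and~\eqref{eq:vol}, gives
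\[
s^2\le s^q\le\Bigl(\sum N\mu f^qW\Bigr)\Bigl(\sum N\mu W^{-d}\Bigr)^{1/d}\le16\,ZQ\cdot16 .
\]
This proves the claim.

\smallskip
By~\eqref{eq:Z} and Claim 1 we have $(1/Z)'\ge p/n$, so $Z(t)\le n/(pt)$. By~\eqref{eq:Z} and Claim 2,
\[
t\,s(2t)^2\le\int_t^{2t}s^2\le\frac{256\,n}pZ(t)\le\frac{256\,n^2}{p^2t}.
\]
Taking $t=32n/p$ yields $\Pr[\tau>64n/p]\le1/2$. This holds from every state of $\Omega_F$, so the Markov property completes the proof.
\end{proof}

For any state $z$, let $V(z)=\sum_eS_eR_e(z)$, where the sum is over the edges inside the support of $z$.

\begin{lemma}[total dissipation]\label{lem:budget}
If $\kappa$ types are initially present, then
\[
\E\exp\Bigl(\frac1{64n}\int_0^\infty V(z(t))\,dt\Bigr)\le(4n)^{2\kappa}.
\]
In particular, $\E\int_0^\infty V\,dt\le128\,\kappa n\ln4n$.
\end{lemma}

\begin{proof}
Let $u_t(z)=\E\bigl[\exp(\frac1{64n}\int_0^tV)\,;\,z(t)=z\bigr]$, and let $f_F=u_t/\mu$ on $\Omega_F$. Norms and inner products are taken in $L^2(\Omega_F,\mu)$. The forward equation is
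\[
\partial_tf_F=L^*f_F+\frac{Vf_F}{64n}+\sum_{i\in F,\ j\notin F}I_{ij},
\]
where $I_{ij}$ accounts for jumps in which type $i$ converts the last agent of type $j$. We have $I_{ij}(z)=0$ if $z_i=1$. Otherwise, with $z'=z-e_i+e_j$,
\[
I_{ij}(z)=\frac{P_{ij}(z_i-1)}n\,\frac{\mu(z')}{\mu(z)}\,f_{F\cup\{j\}}(z')=\frac{P_{ij}z_i}n\,f_{F\cup\{j\}}(z').
\]
The map $z\mapsto z'$ is injective and $\mu(z)\le\mu(z')$. Hence $\|I_{ij}\|\le P_{ij}\|f_{F\cup\{j\}}\|$.

Put $P(F)=\sum_{i,j\in F}P_{ij}$, so that $V\ge4P(F)$ on $\Omega_F$. By~\eqref{eq:diss} with $q=2$ and by~\eqref{eq:hardy}, we have $\langle f_F,L^*f_F\rangle\le-\langle f_F,Vf_F\rangle/(32n)$. Thus the locally Lipschitz function $\|f_F\|$ satisfies, for almost all $t$,
\[
\frac d{dt}\|f_F\|\le-\frac{P(F)}{16n}\|f_F\|+\sum_{i\in F,\ j\notin F}P_{ij}\|f_{F\cup\{j\}}\| .
\]
Multiply by $(16n)^{|F|}$ and sum over $F$. On the right, each $\|f_F\|$ receives the coefficient $(16n)^{|F|-1}P(F)$ once with each sign. So $\sum_F(16n)^{|F|}\|f_F\|$ is non-increasing. Its initial value is $(16n)^\kappa\mu(z(0))^{-1/2}\le(16n)^\kappa n^{\kappa/2}$.

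Only sets with $|F|\le\kappa$ occur, and they satisfy $\mu(\Omega_F)\le n^\kappa$. By Cauchy--Schwarz,
\[
\sum_zu_t(z)\le n^{\kappa/2}\sum_F\|f_F\|\le(16n^2)^\kappa .
\]
Letting $t\to\infty$ gives the first assertion, and Jensen's inequality gives the second.
\end{proof}

\subsection{Bounds on Convergence Time}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
In a non-absorbing state, the graph on the present types has a component with at least two vertices. The agents of that component evolve autonomously according to~\eqref{eq:gen}. By Lemma~\ref{lem:first}, the next extinction takes expected time at most $128n/p$. There are at most $k-1$ extinctions, so $\E T\le128(k-1)n^2/p$.

Call a present type \emph{active} if it interacts with another present type. Agents of inactive types never take part in a jump again, and may be discarded. Start with $\kappa\ge2$ active types, and let $\zeta$ be the first time at which at most $\kappa/2$ are active. Before $\zeta$ at least $\kappa/4$ edges are present, so $V\ge p\kappa$. Lemma~\ref{lem:budget} gives
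\[
\E e^{p\zeta/(64n)}\le\bigl(\E e^{p\kappa\zeta/(64n)}\bigr)^{1/\kappa}\le(4n)^2 .
\]
Absorption occurs after at most $\log_2k$ such stages. By the strong Markov property and~\eqref{eq:clock},
\[
\E e^{pT/(64n^2)}\le(4n)^{2\log_2k}.
\]
Jensen's inequality gives the remaining bound on $\E T$, and Markov's inequality gives the tail bound. For the last assertion, discard the initially absent types, so that $k\le n$, and take $s=\ln^2n$.
\end{proof}

The w.v.h.p.\ bound is optimal. For two types with $P_{12}=P_{21}=p/2$, each step multiplies $\E[z_1z_2]$ by $1-\frac p{n(n-1)}$. Starting from a state which maximizes $z_1z_2$, we get $\Pr[T>t]\ge(1-\frac p{n(n-1)})^t$. So $\Omega(n^2\log^2n/p)$ steps are necessary. The same argument applies to RPS ($P_{12}=P_{23}=P_{31}=1$, other entries zero), with the product $z_1z_2z_3$ and the factor $1-\frac3{n(n-1)}$; compare~\cite{Itoh}.

Some dependence of $\E T$ on $k$ is also necessary. If there are $r$ isolated edges with $S_e=p$ and one agent at each endpoint, then coupon collecting gives $\E T\ge n(n-1)(\ln r)/p$.

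\section{The Three Orders of Convergence Time}\label{sec:tri}

We now fix $P$, and let $T_P(n)$ be the maximum of $\E T$ over all initial states with $n$ agents. Throughout this section $n$ is sufficiently large, and constants may depend on $P$.

\begin{definition}
A \emph{coexistence equilibrium} is a probability vector $b$ whose support contains an edge and which satisfies $(Ab)_i=0$ whenever $b_i>0$. A \emph{bystander} is a type which interacts with neither endpoint of some edge. A \emph{critical triple} consists of types $i,j,l$ such that $A_{ij}>0$, $A_{jl}>0$ and $S_{il}=0$.
\end{definition}

\begin{theorem}[trichotomy for LV-type protocols]\label{thm:tri}
For every LV-type protocol $P$:
\begin{itemize}
\item[(i)] if $P$ has a coexistence equilibrium or a bystander, then $T_P(n)=\Theta(n^2)$;
\item[(ii)] if $P$ has neither, but has a critical triple, then $T_P(n)=\Theta(n^{4/3})$;
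\item[(iii)] in all other cases, $T_P(n)=\Theta(n\log n)$.
\end{itemize}
\end{theorem}

For example, RPS falls under (i), and the one-way epidemic under (iii). The cyclic protocol on four types falls under (i) if $P_{12}P_{34}=P_{23}P_{41}$, and under (ii) otherwise.

By Markov's inequality and restarting, $\Oh(T_P(n)\log^2n)$ steps suffice w.v.h.p. Conversely, if $t$ steps suffice with probability $1/2$ from every state, then $T_P(n)\le2t$. So the theorem also determines the optimal exponent for convergence w.v.h.p.

Most of the work is in the upper bound of case (ii). There the process can be slow only near a point at which all growth rates $(Ax)_j$ vanish. Near such a point, a suitable linear combination of growth rates drifts upwards by $\Omega(1/n)$ per jump. Hence the rates are of order $\gamma$ for only $\Oh(\gamma n)$ jumps. We show that these jumps take time about $1/\gamma$, down to the scale $\gamma=n^{-1/3}$, below which random fluctuations dominate.

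\subsection{Technical lemmas}

Fix a set $F$ of types which contains an edge. We start the chain in $\Omega_F$, with $N=n$, and let $\tau$ be the first extinction time. All vectors and matrices are restricted to $F$. Let $\Ker$ be the set of probability vectors $x^*$ on $F$ with $Ax^*=0$, and let $\lambda\le n$ be the total jump rate in the current state.

For $x^*\in\Ker$ we use the relative entropy
\[
D(x)=\sum_{i:\,x_i^*>0}x_i^*\ln(x_i^*/x_i)\ge0 .
\]
The sets $\{D<\delta\}$ are open in the simplex, and shrink to $x^*$ as $\delta\to0$. Take $\delta$ so small that $x\ge x^*/2$ on $\{D<\delta\}$. On this set, Taylor's formula gives
\begin{equation}\label{eq:LD}
LD=-(x^*)^TAx+\Oh(\lambda/n^2)=\Oh(\lambda/n^2).
\end{equation}
The next lemma controls logarithmic potentials all the way to extinction, including the periods in which some types have only a few agents.

\begin{lemma}\label{lem:log}
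For every fixed $b\in\R^F$, we have $\E\int_0^\tau b^TAx\,dt=\Oh(\log n)$. If $\Ker$ is empty, then $\E\tau=\Oh(\log n)$.
\end{lemma}

\begin{proof}
Let $\phi_i(z)=1+\frac12+\dots+\frac1{z_i}$, with $\phi_i=0$ when $z_i=0$. Before time $\tau$,
\[
L\phi_i=(Ax)_i-\sum_j\frac{P_{ij}x_j}{z_i+1}.
\]
Since $z_j/z_i\le R_{\{i,j\}}$, the last sum lies between $0$ and $V/n$. As $0\le\phi_i\le1+\ln n$, the first assertion follows from Dynkin's formula and Lemma~\ref{lem:budget}. If $\Ker$ is empty, Gordan's theorem provides $b$ with $b^TAx\ge1$ on the whole simplex, which gives the second.
\end{proof}

For the rest of this subsection, assume that $P$ has no coexistence equilibrium and no bystander. The latter condition means that non-interaction is an equivalence relation. We call its equivalence classes in $F$ the \emph{classes} of $F$.

\begin{lemma}\label{lem:class}
There are a class $X$ of $F$ and a vector $b\ge0$ with support $X$ such that $b^TA$ is zero on $X$ and positive on $J=F\setminus X$. Every point of $\Ker$ is supported in $X$.
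\end{lemma}

\begin{proof}
Take $b$ from Tucker's theorem; it is non-zero. Since $b^TAb=0$, the vector $b^TA=-(Ab)^T$ vanishes on the support of $b$. There is no coexistence equilibrium, so this support lies in a single class $X$. Then $b^TA$ vanishes on all of $X$. The inequality $b^T+b^TA>0$ now gives $b>0$ on $X$ and $b^TA>0$ on $J$. The last assertion follows from $b^TAx^*=0$.
\end{proof}

The set $J$ is non-empty because $F$ contains an edge. Put $y=\sum_{j\in J}x_j$. Every jump involves a type from $J$, so $\lambda\le2ny$. Also, $y=\Oh(b^TAx)$ for the vector $b$ of Lemma~\ref{lem:class}. By Lemma~\ref{lem:log},
\begin{equation}\label{eq:jumps}
\E[\text{number of jumps up to time }\tau]=\Oh(n\log n).
\end{equation}

\begin{lemma}\label{lem:G}
For every $x^*\in\Ker$ there is a non-zero $v\in\R^J$ such that $G(x)=\sum_{j\in J}v_j(Ax)_j$ satisfies $LG\ge y$ in a neighborhood of $x^*$ which does not depend on $n$.
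\end{lemma}

\begin{proof}
Let $X'\subseteq X$ be the support of $x^*$. Apply Lemma~\ref{lem:class} to $X'\cup J$ in place of $F$. The class it provides contains the support of $x^*$, so it is $X'$. We obtain a vector $b'$ supported on $X'$ with $(b')^TA>0$ on $J$. Define the $J\times J$ matrix
\[
M_{jl}=\sum_{i\in X'}A_{ji}x_i^*A_{il}.
\]
Suppose that $w\ge0$ is supported in $J$ and $Mw=0$. Then $0=w^TMw=-\sum_{i\in X'}x_i^*(Aw)_i^2$, so $Aw$ vanishes on $X'$. Hence $(b')^TAw=0$, and $w=0$. By Gordan's theorem and scaling, there is $v$ such that every coordinate of $v^TM$ is at least $2$.

We have
\[
LG=\sum_{j\in J}\sum_{i\in F}v_jA_{ji}x_i(Ax)_i .
\]
For $i\in X$, $(Ax)_i=\sum_{l\in J}A_{il}x_l$. As $x\to x^*$, the terms with $i\in X$ therefore sum to $\sum_{l\in J}((v^TM)_l+o(1))x_l$. The terms with $i\in J$ sum to $o(1)\,y$, because $Ax\to0$. Thus $LG\ge(2-o(1))y$.
\end{proof}

We will cut the trajectory into blocks. A \emph{block for type $j$} has the parameter
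\[
\gamma=\max\{n^{-1/3},|(Ax)_j|\}\le1,
\]
evaluated at its initial state. It lasts for $\lfloor\gamma n/4\rfloor$ jumps, unless it is cut short by a stopping time, and it never extends beyond $\tau$. A jump changes each coordinate of $Ax$ by at most $2/n$. So within a block each coordinate of $Ax$ stays within $\gamma/2$ of its initial value.

\begin{lemma}[duration of a block]\label{lem:block}
Fix $c_0\in(0,1]$. If $(Sx)_j\ge c_0$ at all times before the end of a block for type $j$, then the expected duration of the block is $\Oh(\gamma^{-1}\ln(2\gamma^3n))$. The constant depends only on $c_0$.
\end{lemma}

\begin{proof}
Let the block be $[0,\zeta]$. Put $u=\gamma z_j$, $g=(Ax)_j$, $\sigma=(Sx)_j$ and $\rho=\gamma^3n\ge1$. Before $\zeta$ we have $u\ge\gamma$, $|g|\le2\gamma$ and $c_0\le\sigma\le2$. For a function $\phi$ of $u$,
\begin{equation}\label{eq:bd}
L\phi=\frac u{2\gamma}\Bigl[g\bigl(\phi(u+\gamma)-\phi(u-\gamma)\bigr)+\sigma\bigl(\phi(u+\gamma)-2\phi(u)+\phi(u-\gamma)\bigr)\Bigr].
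\end{equation}
The coordinate $z_j$ jumps at rate $\sigma z_j$, and does so at most $\gamma n$ times. Therefore
\begin{equation}\label{eq:area}
\E\int_0^\zeta u\,dt\le\frac{\rho}{c_0\gamma}.
\end{equation}
Let $u_0=c_0/32$. Denote by $t_-$ and $t_+$ the expected times spent in the block with $u\le u_0$ and with $u>u_0$, respectively.

First take $\phi(u)=\min\{\sqrt u,1\}$. By concavity and $\phi(0)=0$, the term of~\eqref{eq:bd} containing $g$ is at most $2\gamma\phi(u)$, and the term containing $\sigma$ is non-positive. Thus $L\phi\le2\gamma$. If $u\le u_0$, then $u+\gamma\le1$, and the second difference is at most $-\gamma^2/(4u^{3/2})$. In this case
\[
L\phi\le2\gamma\sqrt u-\frac{c_0\gamma}{8\sqrt u}\le-\frac{c_0\gamma}{16}.
\]
Since $0\le\phi\le1$, Dynkin's formula gives $t_-=\Oh(1/\gamma+t_+)$.

It remains to bound $t_+$. If $\rho=1$, then~\eqref{eq:area} gives $t_+=\Oh(1/\gamma)$. If $\rho>1$, then $g$ keeps its initial sign and $|g|\ge\gamma/2$. Take $\phi(u)=\ln(8+u)$, and write $\eps=\gamma/(8+u)\le1/8$. The first difference in~\eqref{eq:bd} is at least $2\eps$, and the second is $\ln(1-\eps^2)\in[-2\eps^2,0]$. Hence
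\[
\operatorname{sign}(g)\,L\phi\ge u\eps\Bigl(\frac12-\frac2{8+u}\Bigr)\ge\frac{\gamma u}{4(8+u)}.
\]
We have $|\phi(u)-\phi(u')|\le\ln(1+|u-u'|)$. So Dynkin's formula and Jensen's inequality give
\[
\gamma t_+=\Oh\bigl(\ln(1+\E|u(\zeta)-u(0)|)\bigr).
\]
Finally, $u(t)-u(0)-\int_0^tgu$ is a martingale whose quadratic variation at time $\zeta$ is at most $\gamma^2\cdot\gamma n=\rho$. With~\eqref{eq:area}, this gives $\E|u(\zeta)-u(0)|\le2\rho/c_0+\sqrt\rho$. Thus $t_+=\Oh(\gamma^{-1}\ln2\rho)$.
\end{proof}

\subsection{Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:tri}, upper bounds]
Case (i) follows from Theorem~\ref{thm:uniform}. There are at most $k-1$ extinctions, so by~\eqref{eq:clock} it suffices to show, for every $F$ and every initial state in $\Omega_F$, that $\E\tau=\Oh(n^{1/3})$ in case (ii) and $\E\tau=\Oh(\log n)$ in case (iii). If $\Ker$ is empty, Lemma~\ref{lem:log} gives both bounds.

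Suppose that $x^*\in\Ker$, and take $j\in J$. Every $i\in X$ interacts with $j$. Moreover $A_{ji}\ne0$, since otherwise $(e_i+e_j)/2$ would be a coexistence equilibrium. As $\sum_{i\in X}A_{ji}x_i^*=0$, the entries $A_{ji}$ with $i\in X$ take both signs, which gives a critical triple. This settles case (iii). It remains to prove $\E\tau=\Oh(n^{1/3})$ when $\Ker$ is non-empty.

For each $x^*\in\Ker$, take $G$ from Lemma~\ref{lem:G}. Choose $\delta>0$ so small that on $B=\{D<\delta\}$ we have~\eqref{eq:LD}, $LG\ge y$ and $y\le1/2$. Let $B'=\{D<\delta/4\}$. Fix finitely many of the sets $B'$ which cover the compact set $\Ker$. Outside their union, $\|Ax\|_\infty\ge\eta$ for a constant $\eta>0$. We alternate between two phases until time $\tau$.

\paragraph{Phase 1.} This phase lasts until the state belongs to one of the chosen sets $B'$, or until $\tau$. Cut it into blocks, each for a type $j\in F$ which maximizes $|(Ax)_j|$ at the start of the block. Then $\gamma\ge\eta$, and $(Sx)_j\ge|(Ax)_j|\ge\eta/2$ during the block. By Lemma~\ref{lem:block}, each block has conditional expected duration $\Oh(\log n)$. Every block except the last contains $\Omega(n)$ jumps, so by~\eqref{eq:jumps} the expected number of blocks is $\Oh(\log n)$. The phase has expected duration $\Oh(\log^2n)$.

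\paragraph{Phase 2.} This phase starts in some $B'$. It lasts until the state leaves the corresponding set $B$, or until $\tau$. Shift time so that the phase is $[0,\zeta]$.

Since $G$ is bounded and $LG\ge y$, we have $\E\int_0^\zeta y\,dt=\Oh(1)$. By~\eqref{eq:LD} and $\lambda\le2ny$,
\[
\E D(x(\zeta))\le\delta/4+\Oh(1/n)\le\delta/2 .
\]
So with probability at least $1/2$ the phase ends inside $B$, and hence with an extinction.

To bound its duration, cut the phase into blocks, each for a type $j$ which maximizes $|(Ax)_j|$ \emph{over $J$} at the start of the block. Such a type interacts with all of $X$, so $(Sx)_j\ge p(1-y)\ge p/2$ on $B$. For $r=0,1,\dots$, let $\gamma_r=2^rn^{-1/3}$, and say that a block has \emph{level} $r$ if $\gamma_r\le\gamma<2\gamma_r$. By Lemma~\ref{lem:block}, a block of level $r$ has conditional expected duration $\Oh((r+1)2^{-r}n^{1/3})$.

We claim that the expected number of blocks of level $r$ is $\Oh(1)$, uniformly in $r$. During such a block we have $|G|\le a$, where $a=3\|v\|_1\gamma_r$. Let $\psi=\arctan$, and note that $|\psi''(s')|=\Oh(\psi'(s))$ whenever $|s-s'|\le1$. A jump changes $G/a$ by $\Oh(1/(na))=\Oh(n^{-2/3})$. Taylor's formula and $\lambda\le2ny$ give, on $B$,
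\[
L\psi(G/a)\ge\psi'(G/a)\Bigl(\frac ya-\Oh\Bigl(\frac{\lambda}{n^2a^2}\Bigr)\Bigr)\ge\psi'(G/a)\frac y{2a}\ge\frac{\lambda}{8na}\,\mathbf 1_{\{|G|\le a\}} .
\]
As $\psi$ is bounded, the expected number of jumps made in the phase from states with $|G|\le a$ is $\Oh(na)=\Oh(\gamma_rn)$. Every block of level $r$, except possibly one, contains $\Omega(\gamma_rn)$ such jumps. This proves the claim. Summing over levels, we get
\[
\E\zeta=\Oh\Bigl(n^{1/3}\sum_{r\ge0}(r+1)2^{-r}\Bigr)=\Oh(n^{1/3}).
\]

From any state of $\Omega_F$, a round consisting of the two phases thus takes expected time $\Oh(n^{1/3})$, and ends with an extinction with probability at least $1/2$. By the strong Markov property, $\E\tau=\Oh(n^{1/3})$.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:tri}, lower bounds]
We exhibit a slow initial state in each case.

\paragraph{A bystander.} Let $l$ interact with neither endpoint of the edge $\{i,j\}$. From the state $z_i=z_j=1$, $z_l=n-2$, we have $\E T=n(n-1)/S_{ij}$.

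\paragraph{A coexistence equilibrium.} Let $x^*$ be the equilibrium and $F$ its support, so that $x^*\in\Ker$. Start in $\Omega_F$ with $x$ within $\Oh(1/n)$ of $x^*$. Let $\zeta$ be the exit time from a set $\{D<\delta\}$ as in~\eqref{eq:LD}. This set contains no absorbing state, so $\zeta\le T^*$. By~\eqref{eq:LD} and $\lambda\le n$,
\[
\delta\le\E D(x(\zeta))=\Oh\bigl((1+\E\zeta)/n\bigr).
\]
Hence $\E T^*=\Omega(n)$, and $\E T=\Omega(n^2)$.

\paragraph{A critical triple.} Let $i,j,l$ be the triple, and let $r=\lceil n^{1/3}\rceil$. Give type $j$ to $r$ agents. Since $A_{ji}<0<A_{jl}$, the other agents can be divided between types $i$ and $l$ so that $z_i,z_l=\Theta(n)$ and $(Ax)_j=\Oh(1/n)$. Let $\zeta$ be the first time at which $|z_j-r|\ge r/2$ or $r^2$ jumps have occurred. No type dies out before $\zeta$.

Every jump involves type $j$, so before $\zeta$ the jump rate is at most $3r$. Also $|(Ax)_j|=\Oh(r^2/n)$, so $|Lz_j|=\Oh(r^3/n)=\Oh(1)$. For $\eps>0$, the expected number of jumps up to time $\zeta'=\min\{\zeta,\eps r\}$ is at most $3\eps r^2$. Splitting $z_j$ into its drift and martingale parts gives
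\[
\E|z_j(\zeta')-r|\le\Oh(\eps r)+\sqrt{3\eps}\,r .
\]
By Markov's inequality, $\Pr[\zeta\le\eps r]\le1/2$ for a small enough constant $\eps$. Hence $\E T^*=\Omega(n^{1/3})$, and $\E T=\Omega(n^{4/3})$.

\paragraph{Any protocol.} Divide the agents as evenly as possible between two interacting types. Absorption requires that every agent of one of the two initial groups has been drawn as the second agent of a pair. By the coupon collector bound, after $\lfloor\frac12n\ln n\rfloor$ steps each group still contains an agent which has not been so drawn, with probability $1-o(1)$. Hence $\E T=\Omega(n\log n)$.
\end{proof}

\end{document}
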